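\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\begin{document}

\title{Leavitt path algebras with countably many simple modules: an elementary proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L_K(E)$ be the Leavitt path algebra of an arbitrary graph $E$ over a field $K$. Ara and Rangaswamy proved that $L_K(E)$ has at most countably many simple modules, up to isomorphism, exactly when it is built from countably many matrix rings over $K$ and $K[x,x^{-1}]$ along a chain of graded ideals, with $K$ countable if $E$ has a cycle. We give a short proof that works directly from the defining relations. It rests on one alternative, valid in the successive quotients of $L_K(E)$: either there are at least $2^{\aleph_0}$ simple modules, or the span of the idempotents $\mu\mu^*$ has a minimal idempotent, and this idempotent generates a matrix ring. The description of the algebras with finitely many simple modules follows.
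\end{abstract}

\section{Introduction}

Leavitt path algebras originate in \cite{AA} and \cite{AMP}, and their general theory is presented in \cite{AAS}. Chen \cite{C} attached simple modules to the sinks and the infinite paths of a graph. Using these modules, Ara and Rangaswamy \cite{AR} determined when $L_K(E)$ is of \emph{countable irreducible representation type} (CIRT), meaning that its simple modules fall into at most countably many isomorphism classes. More recently, Rangaswamy and Tomforde \cite{RT} treated the case of a single class and the analogous questions for graph $C^*$-algebras, and Rangaswamy and Srivastava \cite{RS} treated graded simple modules. Both papers also work with modules built on paths and with the matrix rings generated by line points.

The theorem of \cite{AR} says that $L_K(E)$ is CIRT precisely when two conditions hold. First, it is exhausted by a countable smooth chain of graded ideals whose factors are countable direct sums of matrix rings over $K$ and $K[x,x^{-1}]$. Second, $K$ is countable or $E$ is acyclic. The original proof draws on Chen's classification, the topology of the boundary path space and the characterization of the Cantor set. It also needs the classification of graded ideals and their quotient graphs, the realization of graded ideals as Leavitt path algebras, the structure of the ideal generated by line points and cycles without exits, and the classification of primitive ideals.

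The proof in this paper uses none of these results. We keep the plan of \cite{AR}, which is to find a matrix ideal, factor it out and repeat. However, we never change the graph. In each quotient we look for an atom of the commutative algebra spanned by the elements $\mu\mu^*$. If there is none, a binary tree of paths yields $2^{\aleph_0}$ simple modules (Proposition \ref{atom}). If there is one, it generates the required matrix ideal (Proposition \ref{matrix}). Sinks, infinite lines, cycles without exits and breaking vertices are thereby handled by a single computation. The relation CK-2 is never invoked.

Several of the ingredients have antecedents. Rangaswamy \cite[Section 3]{R}, following Rosenberg \cite{Ro}, produced many simple modules from an atomless Boolean ring generated by the $\mu\mu^*$, and separated them by counting dimensions. We separate them instead by the tails of infinite paths, as Chen does, and this works for graphs of any size. Proposition \ref{matrix} is a direct version of the fact that an isolated unit of an ample groupoid generates a matrix ring over the algebra of its isotropy group; see \cite[Section 8]{ABD}, and \cite{CG} for the related description of the socle. The computation is of a type familiar for inverse semigroups since Munn \cite{M}. What is offered here is the arrangement of these ideas into a complete elementary proof.

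\section{Preliminaries}

Let $E=(E^0,E^1,r,s)$ be a directed graph of any cardinality and let $K$ be a field. The algebra $L=L_K(E)$ is generated by orthogonal idempotents $v\in E^0$ and elements $e,e^*$ for $e\in E^1$, subject to
\[
s(e)e=e=er(e),\qquad r(e)e^*=e^*=e^*s(e),\qquad e^*f=\delta_{e,f}\,r(e),
\]
and to the relation CK-2, namely $v=\sum_{s(e)=v}ee^*$ whenever $0<|s^{-1}(v)|<\infty$. We take three basic facts from \cite{AAS}:
\begin{itemize}
\item the vertices are non-zero in $L$;
\item $L$ is $\mathbb Z$-graded, with $\deg v=0$, $\deg e=1$ and $\deg e^*=-1$;
\item $L$ has a $K$-linear involution $*$ that fixes the vertices and exchanges $e$ and $e^*$.
\end{itemize}
The involution interchanges left and right modules, so we consider only left modules. A simple module $S$ over a ring $A$ is required to satisfy $AS\ne0$; thus $Ay=S$ for all $0\neq y\in S$. ``Countable'' includes finite. We write $M_\Lambda(R)$ for the ring of finitely supported $\Lambda\times\Lambda$ matrices over $R$.

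Vertices count as paths of length $0$. For finite paths, write $\mu\le\nu$, and call $\nu$ an \emph{extension} of $\mu$, if $\nu=\mu\gamma$ for some path $\gamma$. The relations give
\begin{equation}\label{prod}
\mu^*\nu=
\begin{cases}
\gamma&\text{if }\nu=\mu\gamma,\\
\gamma^*&\text{if }\mu=\nu\gamma,\\
0&\text{if $\mu$ and $\nu$ are incomparable.}
\end{cases}
\end{equation}
Hence a product of \emph{monomials} $\mu\nu^*$, where $r(\mu)=r(\nu)$, is a monomial or zero, and the monomials span $L$. The elements $\pi_\mu=\mu\mu^*$ are commuting idempotents, with
\begin{equation}\label{idem}
\pi_\mu\pi_\nu=\pi_\nu\ \text{ if }\mu\le\nu,\qquad
\pi_\mu\pi_\nu=0\ \text{ if $\mu$ and $\nu$ are incomparable.}
\end{equation}
Note that $\mu\nu^*=\pi_\mu\,\mu\nu^*\,\pi_\nu$.

We shall need the standard relation between the simple modules of a ring and those of a corner (compare \cite[Section 6.2]{G}). We include the proof because our rings need not be unital.

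\begin{lemma}\label{corner}
Let $\epsilon$ be a non-zero idempotent of a ring $A$, and put $R=\epsilon A\epsilon$.

(a) For each proper submodule $N$ of $A\epsilon$, some simple $A$-module contains an element $y=\epsilon y\ne0$ with $Ny=0$.

(b) The assignment $S\mapsto\epsilon S$ is a bijection from the isomorphism classes of simple $A$-modules with $\epsilon S\ne0$ to those of simple $R$-modules.
\end{lemma}

\begin{proof}
(a) A submodule of $A\epsilon$ is proper exactly when it omits $\epsilon$. By Zorn's Lemma, $N$ lies in a maximal submodule $P$. Take $y=\epsilon+P\in A\epsilon/P$.

(b) If $S$ is simple and $0\ne y\in\epsilon S$, then $Ry=\epsilon Ay=\epsilon S$. So $\epsilon S$ is simple. The surjection $A\epsilon\to S$, $a\mapsto ay$, has kernel $\{a\in A\epsilon:\epsilon Aay=0\}$, because $ay\neq0$ forces $Aay=S$. This kernel depends only on the annihilator of $y$ in $R$, so $\epsilon S$ determines $S$. Finally, let $N$ be a maximal left ideal of $R$. Then $AN$ is a proper submodule of $A\epsilon$, since $\epsilon AN=N$, and (a) provides a simple module $S$ with $\epsilon S=Ry\cong R/N$.
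\end{proof}

\section{Leavitt path algebras of countable irreducible representation type}

In the first two Propositions, $A=L/I$, where $I$ is a proper graded ideal with $I^*=I$. Thus $A$ inherits the grading and the involution. Elements of $L$ and their images in $A$ are denoted by the same symbols.

Let $D$ be the span of the $\pi_\mu$ in $A$. It is a commutative subalgebra whose elements have degree $0$ and are fixed by $*$. For a monomial $m$ we have $m\pi_\gamma m^*=(m\gamma)(m\gamma)^*\in D$. Since $m^*$ is also a monomial,
\begin{equation}\label{conj}
mDm^*\subseteq D\qquad\text{and}\qquad m^*Dm\subseteq D.
\end{equation}

\begin{definition}
An \emph{atom} is a non-zero idempotent $\epsilon\in D$ with $D\epsilon=K\epsilon$.
\end{definition}

The product of an atom $\epsilon$ with any idempotent of $D$ is $0$ or $\epsilon$. In particular, distinct atoms are orthogonal.

\begin{proposition}\label{atom}
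If $D$ has no atom, then $A$ has at least $2^{\aleph_0}$ pairwise non-isomorphic simple modules.
\end{proposition}

\begin{proof}
Call a finite path $\mu$ \emph{live} if $\pi_\mu\ne0$ in $A$. Initial segments of live paths are live, by \eqref{idem}. Since $A\neq0$, there is a live vertex $v$.

Every live path $\mu$ has two incomparable live extensions. For otherwise its live extensions form a finite or infinite chain $\mu=\mu_0<\mu_1<\cdots$. Put $d_n=\pi_{\mu_n}$, with $d_n=0$ once the chain has ended. By \eqref{idem}, the $d_n$ span $Dd_0$ and $d_kd_n=d_{\max(k,n)}$. If all the $d_n$ are equal, then $d_0$ is an atom. If $d_n\ne d_{n+1}$, then $d_n-d_{n+1}$ is an atom. Both cases are excluded.

Now choose two incomparable live extensions of $v$, then two of each of these, and so on. The branches of this binary tree form a set $X$ of $2^{\aleph_0}$ infinite paths starting at $v$. Their finite initial segments are live, and \emph{altogether they use only countably many edges}. For an infinite path $p$, let $p(n)$ be its initial segment of length $n$.

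Let $p\in X$. The submodules $A(v-\pi_{p(n)})$ of $Av$ increase with $n$. None contains $v$, since right multiplication by $\pi_{p(n)}$ kills the $n$-th one but not $v$. Lemma \ref{corner}(a), applied to their union, gives a simple module $S_p$ and an element $0\ne y_p\in S_p$ with
\[
\pi_{p(n)}y_p=y_p\qquad\text{for all }n.
\]

Suppose that $S_q\cong S_p$, and identify the two modules. Then $y_q=ay_p$ for some $a\in A$, so $\pi_{q(n)}a\pi_{p(n)}y_p=y_q\neq0$ for all $n$. Hence one of the finitely many monomials $\mu\nu^*$ occurring in $a$ satisfies
\[
q(n)^*\mu\,\nu^*p(n)\ne0\qquad\text{for infinitely many }n.
\]
By \eqref{prod}, $q=\mu t$ and $p=\nu t'$ for some infinite paths $t$ and $t'$. For large $n$ the displayed element equals $t(n-|\mu|)^*\,t'(n-|\nu|)$, so \eqref{prod} also gives $t=t'$. Thus $q$ is a finite word in our countable set of edges, followed by a tail of $p$. For a given $p$ there are only countably many such $q$. Therefore the modules $S_p$ fall into $2^{\aleph_0}$ isomorphism classes.
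\end{proof}

\begin{proposition}\label{matrix}
Let $\epsilon$ be an atom and put $R=\epsilon A\epsilon$. Then, as $K$-algebras, $A\epsilon A\cong M_\Lambda(R)$ for some set $\Lambda$, and $R\cong K$ or $R\cong K[x,x^{-1}]$.
\end{proposition}

\begin{proof}
Let $U$ be the set of non-zero elements $u=\mu\nu^*\epsilon$. These are homogeneous and span $A\epsilon$. We claim that
\begin{equation}\label{iso}
u^*u=\epsilon\quad\text{and}\quad uu^*\text{ is an atom}\qquad(u\in U).
\end{equation}
Indeed, $u^*u=\pi_\nu\epsilon$ is $0$ or $\epsilon$, and it is not $0$ because $u=\mu\nu^*\pi_\nu\epsilon$. Hence $uu^*u=u$, and $uu^*$ is a non-zero idempotent. It lies in $D$ by \eqref{conj}. For $d\in D$ we have $u^*du\in\epsilon D\epsilon=K\epsilon$, again by \eqref{conj}, and so $d\,uu^*=u(u^*du)u^*\in Kuu^*$. This proves \eqref{iso}.

Choose $u_i\in U$ $(i\in\Lambda)$ so that the $u_iu_i^*$ list the atoms $uu^*$ without repetition. These atoms are orthogonal, so $u_i^*u_j=\delta_{i,j}\epsilon$. Each $u\in U$ satisfies $u=uu^*u=u_i(u_i^*u)\in u_iR$ for some $i$. Thus $A\epsilon=\sum_iu_iR$ and, applying the involution, $\epsilon A=\sum_jRu_j^*$. It follows that
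\[
M_\Lambda(R)\longrightarrow A\epsilon A,\qquad (r_{ij})\longmapsto\sum_{i,j}u_ir_{ij}u_j^*,
\]
is a surjective homomorphism. It is injective, since multiplying by $u_i^*$ on the left and by $u_j$ on the right recovers $r_{ij}$.

The graded algebra $R$ is spanned by the elements $\epsilon u=\epsilon(uu^*)u$. Such an element is zero unless $uu^*=\epsilon$, and in that case it equals $u$ and has the inverse $u^*$ in $R$. So every non-zero component $R_n$ contains a unit. Moreover $R_0=K\epsilon$. For if $\mu\ne\nu$ have the same length, then $\pi_\mu\pi_\nu=0$, so $\epsilon$ is orthogonal to $\pi_\mu$ or to $\pi_\nu$, and $\epsilon\mu\nu^*\epsilon=0$. Consequently the non-zero $R_n$ are one-dimensional, and their degrees form a subgroup $\ell\mathbb Z$ of $\mathbb Z$. If $\ell=0$, then $R\cong K$. Otherwise $R=\bigoplus_{k\in\mathbb Z}Kx^k$ for a unit $x$ of degree $\ell$.
\end{proof}

The condition on the field comes from the following observation.

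\begin{proposition}\label{cycles}
(a) If $E$ is acyclic, then every element of $L$ is algebraic over $K$.

(b) If $c$ is a cycle based at $v$, and $I$ is a graded ideal with $v\notin I$, then $c$ is not algebraic over $K$ in $L/I$.
\end{proposition}

\begin{proof}
(a) Any element lies in the span of the monomials of some finite subgraph. This span is a subalgebra by \eqref{prod}. It is finite-dimensional, because a finite acyclic graph has finitely many paths.

(b) Since $(c^*)^nc^n=v$, the powers of $c$ are non-zero in $L/I$. Having distinct degrees, they are linearly independent.
\end{proof}

We can now prove the structure theorem \cite[Theorem 3.4]{AR}. A chain of ideals is \emph{smooth} if $I_\gamma=\bigcup_{\alpha<\gamma}I_\alpha$ for every limit ordinal $\gamma$.

\begin{theorem}[Ara and Rangaswamy]\label{main}
For any graph $E$ and any field $K$, the following conditions on $L=L_K(E)$ are equivalent.

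(i) $L$ is CIRT.

(ii) There are a countable ordinal $\tau$ and a smooth chain of graded ideals
\[
0=I_0<I_1<\cdots<I_\alpha<I_{\alpha+1}<\cdots<I_\tau=L
\]
in which each $I_{\alpha+1}/I_\alpha$ is a direct sum of countably many rings $M_\Lambda(R)$, with $\Lambda$ of any size and $R=K$ or $K[x,x^{-1}]$. In addition, if $E$ has a cycle, then $K$ is countable.

When they hold, the chain can be chosen so that each factor is a single matrix ring.
\end{theorem}

\begin{proof}
Assume (i). We construct graded ideals $I_\alpha=I_\alpha^*$, starting with $I_0=0$ and taking unions at limit ordinals. If $I_\alpha\ne L$, then $A=L/I_\alpha$ is CIRT, so it has an atom $\epsilon_\alpha$ by Proposition \ref{atom}. Define $I_{\alpha+1}$ by $I_{\alpha+1}/I_\alpha=A\epsilon_\alpha A$. This ideal is graded and $*$-invariant, because $\epsilon_\alpha=\epsilon_\alpha^*$ has degree $0$. By Proposition \ref{matrix}, the factor is a matrix ring over $R_\alpha=\epsilon_\alpha A\epsilon_\alpha$, which is $K$ or $K[x,x^{-1}]$. The chain increases strictly, so $I_\tau=L$ for some $\tau$.

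For each $\alpha<\tau$, Lemma \ref{corner}(a) gives a simple $L$-module that is annihilated by $I_\alpha$ but not by $I_{\alpha+1}$. These modules are pairwise non-isomorphic, so $\tau$ is countable.

Suppose that $c$ is a cycle based at $v$, and take $\alpha$ with $v\in I_{\alpha+1}\setminus I_\alpha$. By Proposition \ref{cycles}(b), $c=vc$ gives a non-algebraic element of $I_{\alpha+1}/I_\alpha$. All elements of $M_\Lambda(K)$ are algebraic, so $R_\alpha\cong K[x,x^{-1}]$. This ring has the pairwise non-isomorphic simple modules $K[x,x^{-1}]/(x-k)$, $0\neq k\in K$, and it is CIRT by Lemma \ref{corner}(b). Hence $K$ is countable. This proves (ii) and the last assertion.

Assume (ii). Fix one diagonal matrix unit $\epsilon$ in each summand $M_\Lambda(R)$ of each factor $I_{\alpha+1}/I_\alpha$. There are countably many of these idempotents in all, and
\[
\epsilon(L/I_\alpha)\epsilon=\epsilon(I_{\alpha+1}/I_\alpha)\epsilon\cong R.
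\]
Let $S$ be a simple $L$-module. The least ordinal $\beta$ with $I_\beta S\ne0$ is a successor $\alpha+1$. So $S$ is an $L/I_\alpha$-module. The idempotents chosen in $I_{\alpha+1}/I_\alpha$ generate that ideal, and so $\epsilon S\ne0$ for one of them. By Lemma \ref{corner}(b), it suffices to show that each $R$ which occurs is CIRT.

This is clear for $R=K$. If $R=K[x,x^{-1}]$ occurs, then $E$ has a cycle. Otherwise, by Proposition \ref{cycles}(a), the domain $\epsilon(L/I_\alpha)\epsilon$ would be algebraic over $K$, and hence a field. So $K$ is countable, and $R$ is a countable principal ideal domain. It therefore has countably many maximal ideals, which proves (i).
\end{proof}

\begin{remark}\label{count}
The construction of the chain, with no bound on $\tau$, requires only that $L$ have fewer than $2^{\aleph_0}$ classes of simple modules. By Lemma \ref{corner}(b), these classes then correspond bijectively to the pairs $(\alpha,\mathfrak m)$, where $\alpha<\tau$ and $\mathfrak m$ is a maximal ideal of $R_\alpha$.
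\end{remark}

\section{Leavitt path algebras of finite irreducible representation type}

The same chain gives the finite case, \cite[Theorem 4.3]{AR}. Recall that $L$ is \emph{semi-artinian} if every non-zero module $M$ with $LM=M$ has a simple submodule.

\begin{theorem}[Ara and Rangaswamy]
For any graph $E$ and any field $K$, the following conditions on $L=L_K(E)$ are equivalent.

(i) The simple $L$-modules fall into finitely many isomorphism classes.

(ii) $L$ is semi-artinian and has only finitely many ideals.

When they hold, $L$ is von Neumann regular.
\end{theorem}

\begin{proof}
Assume (i). The ring $K[x,x^{-1}]$ has infinitely many maximal ideals. So, by Remark \ref{count}, the chain constructed above is finite and all its factors have the form $M_\Lambda(K)$. Each factor is the sum of its columns, which are simple $L$-modules, and hence $L$ is semi-artinian. Each factor is also von Neumann regular, and regularity is preserved by extensions, so $L$ is regular. Every ideal of a regular ring is an intersection of primitive ideals, and by (i) there are only finitely many of these.

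Assume (ii). For each primitive ideal $P$, choose a simple submodule $N$ of $L/P$. If $S$ is a simple module with annihilator $P$, then $Ny\ne0$ for some $y\in S$, and so $S=Ny\cong N$. Thus a simple module is determined by its annihilator, and (i) follows.
\end{proof}

\section{An example}

The following graph shows how atoms take the place of quotient graphs. Let $E$ have two vertices $v$ and $w$, a loop $e$ at $v$, and infinitely many edges from $v$ to $w$.

In $L$, the sink $w$ is an atom, with corner $K$. The quotient $L/LwL$ is the algebra $K\langle e,e^*\mid e^*e=1\rangle$, with $v=1$. Its live paths form the chain $v<e<e^2<\cdots$, and the proof of Proposition \ref{atom} selects the atom $v-ee^*$, again with corner $K$. Factoring out this atom leaves $K[x,x^{-1}]$, in which $v$ is an atom. So the chain has the three factors
\[
M_\Lambda(K),\qquad M_{\mathbb N}(K),\qquad K[x,x^{-1}],
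\]
and $L$ is CIRT exactly when $K$ is countable. At the second step, the method of \cite{AR} would pass to a new graph containing an extra sink for the breaking vertex $v$.

\begin{thebibliography}{99}

\bibitem{AAS} G. Abrams, P. Ara and M. Siles Molina, \emph{Leavitt Path Algebras}, Lecture Notes in Math. 2191, Springer, 2017.

\bibitem{AA} G. Abrams and G. Aranda Pino, The Leavitt path algebra of a graph, \emph{J. Algebra} 293 (2005), 319--334.

\bibitem{ABD} P. Ara, A. Buss and A. Dalla Costa, The Leavitt inverse semigroup of a separated graph, arXiv:2512.16003.

\bibitem{AMP} P. Ara, M. A. Moreno and E. Pardo, Nonstable $K$-theory for graph algebras, \emph{Algebr. Represent. Theory} 10 (2007), 157--178.

\bibitem{AR} P. Ara and K. M. Rangaswamy, Leavitt path algebras with at most countably many irreducible representations, \emph{Rev. Mat. Iberoam.} 31 (2015), 1263--1276. Theorem numbers refer to arXiv:1309.7917.

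\bibitem{C} X.-W. Chen, Irreducible representations of Leavitt path algebras, \emph{Forum Math.} 27 (2015), 549--574.

\bibitem{CG} L. O. Clark, C. Gil Canto, D. Mart\'{\i}n Barquero, C. Mart\'{\i}n Gonz\'alez and I. Ruiz Campos, On the socle of a class of Steinberg algebras, arXiv:2502.15574.

\bibitem{G} J. A. Green, \emph{Polynomial Representations of $GL_n$}, Lecture Notes in Math. 830, Springer, 1980.

\bibitem{M} W. D. Munn, Matrix representations of semigroups, \emph{Proc. Cambridge Philos. Soc.} 53 (1957), 5--12.

\bibitem{R} K. M. Rangaswamy, Notes on simple modules over Leavitt path algebras, arXiv:1401.6589.

\bibitem{RS} K. M. Rangaswamy and A. K. Srivastava, Graded Naimark's problem for Leavitt path algebras, arXiv:2506.08305.

\bibitem{RT} K. M. Rangaswamy and M. Tomforde, Naimark's problem for graph $C^*$-algebras and Leavitt path algebras, arXiv:2502.03743.

\bibitem{Ro} A. Rosenberg, The number of irreducible representations of simple rings with no minimal ideals, \emph{Amer. J. Math.} 75 (1953), 523--530.

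\end{thebibliography}

\end{document}
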